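# A one-page proof that roots are unique up to conjugacy in circular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnier proved, using the conjugacy theory of Garside groups, that roots are unique up to conjugacy in the circular groups $G(m,\ell)$. We give a short proof from the defining presentation. The only result it quotes is the normal form in a free product of two groups. The same substitution, with an action on a tree, proves Garnier's companion theorem on hosohedral-type groups in a stronger form.

## 1. Introduction

For integers $m,\ell\ge 1$, the *circular group* is

$$G(m,\ell)=\langle\, a_i\ (i\in\mathbb Z/m)\ \mid\ a_ia_{i+1}\cdots a_{i+\ell-1}\text{ is independent of } i\,\rangle .$$

The common value of these products is denoted by $\Delta$. The main theorem of Garnier's paper is the following.

**Theorem A** ([Ga, Theorem 2.16]). *Let $m,\ell\ge1$. If $\alpha,\beta\in G(m,\ell)$ satisfy $\alpha^n=\beta^n$ for some integer $n\neq0$, then $\alpha$ and $\beta$ are conjugate in $G(m,\ell)$.*

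By Bannai's presentations [Ba, Theorems 1 and 2], the braid group of every complex reflection group of rank 2 is isomorphic to a circular group. So, as Garnier observed, Theorem A applies to all these braid groups.

A *hosohedral-type group* is obtained from a free product of $h\geq 1$ circular groups by identifying their elements $\Delta$:

$$H=\langle\, \Delta,\ a_{j,i}\ \ (1\le j\le h,\ i\in\mathbb Z/m_j)\ \mid\ a_{j,i}\,a_{j,i+1}\cdots a_{j,i+\ell_j-1}=\Delta\,\rangle .$$

An element of $H$ is *periodic* if it has a positive power in $\langle\Delta\rangle$.

**Theorem B.** *If $\alpha,\beta\in H$ satisfy $\alpha^n=\beta^n$ for some integer $n\ne0$, then $\alpha=\beta$, or both are periodic.*

Garnier [Ga, Theorem 3.21] proves this with "$\alpha$ and $\beta$ are conjugate" in place of "$\alpha=\beta$".

### Previous work

Uniqueness of roots up to conjugacy was proved for braid groups by González-Meneses [GM], and for Artin groups of type $B$ by Lee and Lee [LL]. The only earlier proof of Theorem A that I know is Garnier's. His paper is also the reference given for the rank 2 result in the later paper [CGGW].

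Garnier's proof starts from the Garside structure on $G(m,\ell)$ found by Dehornoy and Paris [DP]. It imports from Garside theory (see [DDGKM]):

- greedy normal forms;
- the theorem that cycling and decycling reach the super summit set;
- the connectedness of conjugacy graphs;
- a structure theorem for periodic elements.

It then computes gcds and normal forms in the circular monoid, and shows that super summit elements are rigid or periodic. Finally it determines the conjugacy graphs in both cases, and transports cyclings and decyclings from an element to its roots.

### What is new

The contribution is the proof of Theorem A in Section 2, which uses none of this machinery, and the short proof of the sharper Theorem B in Section 3.

We adjoin the cyclic shift of the generators to $G(m,\ell)$. After one substitution, the relations say only that a certain element is central, and the quotient by that element is the free product $C_m*C_\ell$ of two cyclic groups. Three one-line observations then transfer the problem to this free product. All pairs $(m,\ell)$ are treated together. We never determine the centre of $G(m,\ell)$ or the structure of its central quotient, and $\gcd(m,\ell)$ plays no role. Nor do we need the identification of circular groups with torus link groups [Ha].

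The ingredients have precedents.

- Passing from $\langle p,q\mid p^m=q^\ell\rangle$ to $C_m*C_\ell$ goes back to Schreier [Sc]. That group is isomorphic to $G(m,\ell)$ when $m$ and $\ell$ are coprime. Otherwise its roots are not unique up to conjugacy.
- Adjoining the shift is a standard device for cyclically presented groups; see Bogley [Bo].
- The embedding in $(C_m*C_\ell)\times\mathbb Z$ given by (a) below is the analogue, for generators of infinite order, of Gobet's realization of toric reflection groups as $J$-groups [Go]; see also [GH]. I claim no novelty for the embedding itself.
- The lemma on free products is classical. We include its proof.

## 2. Proof of Theorem A

In a free product $X*Y$, a *letter* is a nontrivial element of $X$ or of $Y$. Every element $u$ is uniquely a *reduced word*, that is, a product of letters taken alternately from the two factors [MKS, Section 4.1]. Let $|u|$ be the length of this word.

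**Lemma.** *If $u\neq v$ in $X*Y$ and $u^n=v^n$ with $n\ge1$, then each of $u,v$ is conjugate into a factor.*

*Proof.* Suppose that $u$, say, is not. Conjugating $u$ and $v$ together, we may assume that $u$ is shortest in its conjugacy class. Then $u$ begins and ends in different factors, since otherwise conjugation by its first letter would shorten it. So the reduced word for $u^n$ consists of $n$ copies of $u$, and has positive even length.

If $|v|$ is even, the reduced word for $v^n$ likewise consists of $n$ copies of $v$. Hence $u=v$, a contradiction.

If $|v|$ is odd, write its reduced word as $wcw^{-1}$ with $w$ as long as possible. Either $c$ is a letter, or $c=sdt$, where $s,t$ are letters of the same factor and $ts\ne1$. In the latter case $c^n=sd(ts)d\cdots(ts)dt$ is reduced, with $ts$ read as one letter. In both cases $v^n=wc^nw^{-1}$ is trivial or has odd length, again a contradiction. ∎

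**Step 1: adjoin the shift.** Let $G=G(m,\ell)$. The shift $a_i\mapsto a_{i+1}$ preserves the relations, so we can form $E=G\rtimes\langle x\rangle$, where $x$ has order $m$ and $x^{-1}a_ix=a_{i+1}$. Put $y=a_0x^{-1}$. Then $a_i=x^{-i}yx^{i+1}$, and products telescope:

$$a_ia_{i+1}\cdots a_{i+k-1}=x^{-i}\,y^k\,x^{i+k}. \tag{1}$$

Thus the relations of $G$ say exactly that $x^{-i}y^\ell x^{i}$ is independent of $i$. Eliminating the $a_i$ from the presentation of the semidirect product gives

$$E=\langle\, x,y\mid x^m=1,\ \ xy^\ell=y^\ell x\,\rangle .$$

So $y^\ell$ is central, and

$$P:=E/\langle y^\ell\rangle=\langle \bar x\rangle*\langle \bar y\rangle=C_m*C_\ell ,$$

where a bar denotes the image in $P$. Define a homomorphism $\lambda:E\to\mathbb Z$ by $\lambda(x)=0$ and $\lambda(y)=1$, so that $\lambda(a_i)=1$. We record three facts.

**(a)** *An element $e\in E$ is determined by $\bar e$ and $\lambda(e)$.* Indeed, $\lambda$ is injective on $\langle y^\ell\rangle$.

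**(b)** *For $g\in G$, the image of $\bar g$ in $P^{\mathrm{ab}}=\langle\bar x\rangle\times\langle\bar y\rangle$ is $(\bar x,\bar y)^{\lambda(g)}$.* Indeed, this holds for each generator $a_i=x^{-i}yx^{i+1}$.

**(c)** *$P=\bar G\langle \bar x\rangle=\bar G\langle \bar y\rangle$.* Indeed, each of $x$ and $y=a_0x^{-1}$ generates $E/G$.

**Step 2: compare the roots.** Let $\alpha^n=\beta^n$ in $G$, where we may assume $n\geq1$. Then $\lambda(\alpha)=\lambda(\beta)$. If $\bar\alpha=\bar\beta$, then $\alpha=\beta$ by (a).

Otherwise the Lemma gives $\bar\alpha=wcw^{-1}$, with $w\in P$ and $c$ in one of the two cyclic factors. By (c), $w=\bar g\,t$ with $g\in G$ and $t$ in that same factor. Since $t$ commutes with $c$, we may drop it. Treating $\beta$ in the same way, we obtain

$$\bar\alpha=\bar g\,c\,\bar g^{-1},\qquad \bar\beta=\bar f\,c'\,\bar f^{-1},\qquad g,f\in G,\quad c,c'\in\langle\bar x\rangle\cup\langle\bar y\rangle .$$

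By (b), $c$ and $c'$ have the same image in $\langle\bar x\rangle\times\langle\bar y\rangle$. The union of the two factors injects into their direct product, so $c=c'$.

Thus $g^{-1}\alpha g$ and $f^{-1}\beta f$ have the same image in $P$ and the same value of $\lambda$. By (a), they are equal. This proves Theorem A. ∎

**Remark.** The argument also recovers Garnier's description of the periodic elements of $G$ as the conjugates of powers of $\Delta$ and of $\delta=a_0\cdots a_{m-1}$ [Ga, Proposition 2.13].

By (1), $\Delta=y^\ell x^\ell$ and $\delta=y^m$, so $\delta^\ell=\Delta^m$ is central and all these conjugates are periodic. Conversely, let $\alpha$ be periodic and put $k=\lambda(\alpha)$. Then $\bar\alpha$ has finite order, so it is conjugate into a factor (if $\bar\alpha\neq1$, use the Lemma with $v=1$). Write $\bar\alpha=\bar gc\bar g^{-1}$ as in Step 2. By (b), either $\ell\mid k$ and $c=\bar x^k$, or $m\mid k$ and $c=\bar y^k$. By (a), $g^{-1}\alpha g$ equals $\Delta^{k/\ell}$ or $\delta^{k/m}$, respectively.

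## 3. Proof of Theorem B

We use two textbook facts about trees.

**(T1)** [Se, I.4.5, Theorem 9]. The amalgam of a tree of groups acts without inversion on a tree. The vertex and edge stabilizers are the conjugates of the vertex and edge groups, respectively.

**(T2)** [Se, I.6.4, Propositions 24 and 25]. An automorphism of a tree that inverts no edge and fixes no vertex acts on some bi-infinite line as a nontrivial translation. An automorphism acts in this way on at most one line.

**The ambient group.** Let $R=\langle x_1\rangle\times\cdots\times\langle x_h\rangle$, with $x_j$ of order $m_j$. Let $A=\langle D\rangle\times R$, with $D$ of infinite order. Put

$$K=\langle\, A,\ y_1,\dots,y_h\ \mid\ y_j^{\ell_j}=Dx_j^{-\ell_j}\ \ (1\le j\le h)\,\rangle .$$

By the telescoping in (1), the assignments

$$\Delta\mapsto D,\qquad a_{j,i}\mapsto x_j^{-i}y_jx_j^{i+1}$$

define a homomorphism $H\to K$.

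To see that it is injective, form $H\rtimes R$, where $x_j^{-1}a_{j,i}x_j=a_{j,i+1}$ and $x_j$ commutes with all the other generators of $H$, including $\Delta$. By (1), $(a_{j,0}x_j^{-1})^{\ell_j}=\Delta x_j^{-\ell_j}$ in this group. Hence $D\mapsto\Delta$, $x_j\mapsto x_j$, $y_j\mapsto a_{j,0}x_j^{-1}$ defines a homomorphism $K\to H\rtimes R$. The composite $H\to K\to H\rtimes R$ is the inclusion. We may therefore regard $H$ as a subgroup of $K$, with $\Delta=D$.

Each $Dx_j^{-\ell_j}$ has infinite order in $A$. So $K$ is the amalgam of a star-shaped tree of groups, with $A$ at the centre, infinite cyclic groups $\langle y_j\rangle$ at the leaves, and edge groups $\langle y_j^{\ell_j}\rangle$. Let $T$ be the tree given by (T1). Now suppose that $\alpha^n=\beta^n$ in $H$, with $n\geq 1$.

**Case 1: $\alpha$ or $\beta$ fixes a vertex of $T$.** Put $N=m_1\cdots m_h$. The element $\Delta^N$ lies in the abelian group $A$ and equals $y_j^{\ell_jN}$ for every $j$, so it is central in $K$. Every element of a vertex group has a positive power in $\langle\Delta^N\rangle$, and by centrality so does every conjugate of such an element. Hence one of $\alpha,\beta$ is periodic. Since $\alpha^n=\beta^n$, both are.

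**Case 2: neither fixes a vertex.** By (T2), each of $\alpha,\beta$ translates a line. The element $\alpha^n=\beta^n$ translates both lines nontrivially, so the lines coincide, and $\alpha$ and $\beta$ translate this line by the same signed amount. Hence $\alpha^{-1}\beta$ fixes an edge.

Define a homomorphism $\lambda:K\to\mathbb Q$ by $\lambda(D)=1$, $\lambda(x_j)=0$ and $\lambda(y_j)=1/\ell_j$. It is injective on each edge group, hence on each edge stabilizer. From $\alpha^n=\beta^n$ we get $\lambda(\alpha^{-1}\beta)=0$. Therefore $\alpha=\beta$. ∎

As Garnier notes, periodic roots need not be conjugate when $h\ge2$. For example, in $\langle a,b\mid a^2=b^2\rangle$ the elements $a$ and $b$ have different images in the abelianization.
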